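# Sharp asymptotics for the minimal Lebesgue constant and the optimal interpolation nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda_n^*$ be the least Lebesgue constant of polynomial interpolation at $n$ nodes in $[-1,1]$. Vértesi proved in 1990 that $\Lambda_n^*=\frac2\pi(\log n+\gamma+\log\frac4\pi)+O((\log\log n/\log n)^2)$. We show that the remainder is asymptotic to $\frac{\pi}{16}n^{-2}\log n$, and we find the next term explicitly. We also determine the leading correction that turns the extended Chebyshev nodes into the optimal nodes.

## 1. Introduction

Let $\xi_1>\dots>\xi_n$ be the zeros of a polynomial $\omega$ of degree $n$. Their Lebesgue function and its interval maxima are
$$
\lambda(x)=\sum_{k=1}^n\left|\frac{\omega(x)}{\omega'(\xi_k)(x-\xi_k)}\right|,\qquad m_i=\max_{[\xi_{i+1},\xi_i]}\lambda\quad(1\le i\le n-1).
$$
Let $\Lambda_n^*$ be the minimum of $\max_{[-1,1]}\lambda$ over all systems of $n$ nodes in $[-1,1]$. The problem of finding $\Lambda_n^*$ and the minimizing nodes goes back to Bernstein [1]. The $m_i$ are invariant under increasing affine maps, so one may prescribe the nodes $\pm1$. Kilgore [7] and de Boor and Pinkus [2] proved the following conjectures of Bernstein and Erdős.

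**Theorem A.** *For $n\ge3$ there is exactly one system $1=x_1^*>\dots>x_n^*=-1$ with $m_1=\dots=m_{n-1}$. The common value is $\Lambda_n^*$. Every other system with endpoints $\pm1$ satisfies $\min m_i<\Lambda_n^*<\max m_i$.*

This characterization gives neither the value nor the nodes.

### Previous results

Write
$$
\Lambda_n^*=\frac2\pi\log n+\chi+R_n,\qquad \chi=\frac2\pi\Big(\gamma+\log\frac4\pi\Big),
$$
where $\gamma$ is Euler's constant. Erdős [5] proved $R_n=O(1)$. Brutman [3] and Günttner [6] obtained close numerical bounds from the Chebyshev nodes $x_k=\cos\frac{(2k-1)\pi}{2n}$ and the extended Chebyshev nodes $x_k/x_1$. Vértesi [13] proved
$$
R_n=O\big((\log\log n/\log n)^2\big).
$$
In the other direction, Theorem A applied to the extended Chebyshev nodes gives $R_n\ge \pi/(18n^2)+O(n^{-4})$ for even $n$; see [13] and the survey [4]. To my knowledge these bounds have not been improved, and the order of $R_n$ has remained unknown. Recent work concerns lower bounds on subintervals (Tao [12]) and analogues of Theorem A for the weights $e^{-t}$ and $e^{-t^2}$ ([9], [8]).

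### New results

Let $\psi=\Gamma'/\Gamma$, and for $j\ge1$ put
$$
f_j=\frac2\pi\Big(\log2-\sum_{r=j+1}^{2j}\frac1{r-\frac12}\Big)=\frac2\pi\Big(\log 2+\psi(j+\tfrac12)-\psi(2j+\tfrac12)\Big).
$$
Convexity of $1/x$ gives $f_j>0$, and the expansion of $\psi$ gives $f_j=\frac1{16\pi j^2}+O(j^{-4})$.

**Theorem 1.** *As $n\to\infty$,*
$$
\Lambda_n^*=\frac2\pi\log n+\chi+\frac{\pi}{16}\,\frac{\log n}{n^2}+\frac{\beta}{n^2}+O\Big(\frac1{n^2\log n}\Big),
$$
*where*
$$
\beta=\frac\pi{16}(\gamma-\log\pi)+\frac{7\pi}{288}+\frac1{4\pi}-2\sum_{j\ge1}jf_j\,\psi'(j+\tfrac12)\approx-0.012 .
$$

**Theorem 2.** *Put*
$$
\kappa_k=\pi\sum_{j\ge1}\frac{j^2f_j}{j^2-(k-\frac12)^2}.
$$
*Uniformly for $1\le k\le (n+1)/2$,*
$$
x_k^*=-x^*_{n+1-k}=\frac{x_k}{x_1}+\frac{\kappa_1x_k-\kappa_k}{n^2\log n}+O\Big(\frac1{n^2\log^2n}\Big).
$$
*In particular, $\max_k|x_k^*-x_k/x_1|$ has exact order $1/(n^2\log n)$.*

### Method

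Révész and Szokol [9], building on [2] and on Shi [10], treat equioscillation as the problem of inverting the map from nodes to interval maxima modulo constants. They use an explicit Jacobian and a positive linear combination of the gradients $\nabla m_i$ that vanishes. We make this idea quantitative, uniformly in $n$, near the Chebyshev nodes.

As coordinates we take the values of $\omega$ at the critical points of the Chebyshev polynomial. In these coordinates the main part $B$ of the Jacobian is the Laplacian of a reversible Markov chain with an explicit invariant measure $\mu$. A maximum principle bounds the inverse of $B$, and Brouwer's theorem then locates the equioscillating system. Averaging the $m_i$ against $\mu$ cancels the main effect of moving the nodes and yields $\Lambda_n^*$.

The only outside results on interpolation that we use are Theorem A and the classical expansion (3.3).

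## 2. Notation and elementary estimates

Throughout, $n$ is large, $1\le i,j\le n-1$ and $1\le k\le n$, unless another range is indicated. We write $a\ll b$ for $a=O(b)$. Let $T=T_n$ be the Chebyshev polynomial, and put
$$
L=\frac2\pi\log n,\qquad h=\frac\pi{2n},\qquad c(\tau)=\cos(2h\tau),\qquad d(t)=\min(t,n-t),
$$
$$
y_i=c(i),\qquad s_i=\sin(2ih),\qquad \sigma_i=s_i^2/n^2,\qquad d_i=d(i),
$$
$$
x_k=c(k-\tfrac12),\qquad a_k=\frac1{|T'(x_k)|}=\frac{\sin((2k-1)h)}n,\qquad \delta_k=d(k-\tfrac12).
$$
A vector is *symmetric* if $u_i=u_{n-i}$. All our constructions respect the reflection $x\mapsto -x$, so in proving an estimate at the index $i$ we may assume $i\le n/2$.

The weights $\mu_i=s_i\tan h\asymp d_i/n^2$ sum to $1$. Write $\langle u\rangle=\sum\mu_iu_i$. Then
$$
\langle d^{-2}\rangle\ll Ln^{-2},\qquad \langle d^{-q}\rangle\ll n^{-2}\quad(q>2\text{ fixed}).\tag{2.1}
$$
Define
$$
K_{ij}=\frac{s_j}{n|y_i-y_j|}\quad(i\ne j),\qquad K_{ii}=0 .
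$$
Note that $\mu_iK_{ij}=\mu_jK_{ji}$.

The identity
$$
c(t)-c(r)=2\sin((r-t)h)\sin((r+t)h)\tag{2.2}
$$
gives $|c(t)-c(r)|\asymp|t^2-r^2|/n^2$ for $0\le t\le n/2$ and $0\le r\le n$. Thus $K_{ij}\asymp d_j/|i^2-j^2|$ for $i\le n/2$, $j\ne i$.

For fixed $p$ and $\frac12\le t\le \frac n2$,
$$
\sum_{r\in\frac12\mathbb Z\cap(0,n)}\frac{d(r)^p}{(t+r)(1+|t-r|)}\ll\begin{cases}t^{p-1}\log(2+t),&|p|<1,\\ t^{-2},&p<-1.\end{cases}\tag{2.3}
$$
Indeed, a term with $r>n/2$ is at most the term with $n-r$, and the remaining sum is estimated by splitting at $t/2$ and $2t$. Consequently, for fixed $q$,
$$
\sum_jK_{ij}d_j^{-q}+\sum_k\frac{a_k\delta_k^{-q}}{|y_i-x_k|}\ll\begin{cases}d_i^{-q}\log(2d_i),&0<q<2,\\ d_i^{-2},&q>2.\end{cases}\tag{2.4}
$$
For $j>i$ we have $2nK_{ij}=\cot((j-i)h)+\cot((j+i)h)$. Since $\cot x=1/x+O(1)$ on $(0,3\pi/4]$, and $K_{ij}\ll1/|i-j|$ for all $j\neq i$, we get
$$
\sum_{j>i}K_{ij}=L+O(\log 2i),\qquad \sum_{j<i}K_{ij}\ll\log 2i\qquad(i\le n/2).\tag{2.5}
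$$

Finally, put $\alpha_k=(k-\frac12)h$ for integers $k$, and
$$
g(r)=\frac12-\frac1{4n^2}\sum_{k=1}^r\csc^2\alpha_k\qquad(0\le r\le2n).
$$
From $\sum_k(1-x_k)^{-1}=T'(1)=n^2$ we get $g(n)=0$, and hence $g(2n-r)=-g(r)$. For $1\le r\le n$ we have $0\le g(r)\le g(1)\le \frac12-\frac4{\pi^2}<\frac1{10}$.

Write $g(r)=(4n^2)^{-1}\sum_{r<k\le n}\csc^2\alpha_k$. The midpoint rule, and the estimate $\csc^2x=x^{-2}+O(1)$, give respectively
$$
g(r)=\frac{\cot(rh)}{2\pi n}+O(r^{-3}),\qquad g(r)=\frac{\psi'(r+\frac12)}{\pi^2}+O(n^{-1})\qquad(1\le r\le n).\tag{2.6}
$$
In particular, $|g(r)|\ll1/r$ for $1\le r\le3n/2$.

## 3. The Chebyshev nodes

The Lebesgue function of the nodes $x_k$ is $|T(x)|S(x)$, where
$$
S(x)=\sum_k\frac{a_k}{|x-x_k|}.
$$
Its value at $y_i$ is $S_i:=S(y_i)$.

**Lemma 3.** *We have*
$$
S_i=L+\chi+f_{d_i}+O(n^{-2}),\tag{3.1}
$$
$$
\langle S\rangle=L+\chi+\frac1{n^2}\Big(\frac\pi{16}(\log n+\gamma-\log\pi)+\frac{7\pi}{288}\Big)+O(Ln^{-4}).\tag{3.2}
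$$

*Proof.* Put $H(r)=\frac1{2n}\sum_{k=1}^r\cot\alpha_k$, so that $H(2n-r)=H(r)$. By (2.2),
$$
\frac{a_k}{y_i-x_k}=\frac{\cot\alpha_{k-i}+\cot\alpha_{k+i}}{2n}.
$$
Subtracting the sum over $k\le i$ from the sum over $k>i$ gives
$$
S_i=2H(i)+2H(n-i)-2H(2i).
$$
The midpoint rule for the smooth function $\cot x-1/x$ gives, for $1\le r\le n$,
$$
\pi H(r)=\psi(r+\tfrac12)-\psi(\tfrac12)+\log\frac{\sin rh}{rh}+O(n^{-2}).
$$
For $i\le n/2$, insert $\psi(\frac12)=-\gamma-2\log2$ and $\psi(n-i+\frac12)=\log(n-i)+O(n^{-2})$. This proves (3.1).

For (3.2) we use the Lebesgue constant of the Chebyshev nodes,
$$
C_n=\frac1n\sum_{k=1}^n\cot\alpha_k=\frac1n\sum_{k=1}^n\csc2\alpha_k .
$$
By the Euler–Maclaurin formula (see [6], [11]),
$$
C_n=L+\chi+\frac2\pi\log2+\frac\pi{72n^2}+O(n^{-4}).\tag{3.3}
$$
For $1\le r\le n$ we have $2\sin h\sum_{i\ge r}s_i=\cos((2r-1)h)+\cos h$. Interchanging summations gives
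$$
4n\sin h\sum_is_iH(i)=\sum_{k=1}^n\cot\alpha_k\,(\cos2\alpha_k+\cos h)=(1+\cos h)\,nC_n-\csc h,
$$
$$
4n\sin h\sum_is_iH(2i)=\sum_{k=1}^{2n}\cot\alpha_k\Big(\cos\big(\alpha_k-(-1)^k\tfrac h2\big)+\cos h\Big)=2n\cos\tfrac h2\;C_{2n}-2\csc h .
$$
In the last step we used the following sums over $1\le k\le 2n$:
$$
\sum\cot\alpha_k=0,\quad \sum\csc\alpha_k=2nC_{2n},\quad \sum\sin\alpha_k=\csc\tfrac h2,\quad \sum(-1)^k\cos\alpha_k=-\sec\tfrac h2 .
$$
We obtain the exact formula
$$
\langle S\rangle=\frac{(1+\cos h)\,C_n-\cos\frac h2\;C_{2n}}{\cos h}.
$$
Thus $\langle S\rangle=(2+\frac12h^2)C_n-(1+\frac38h^2)C_{2n}+O(Ln^{-4})$, and (3.3) gives (3.2). ∎

**Lemma 4.** *Put $Q_{ij}=\sigma_j\sum_k a_k\operatorname{sgn}(y_i-x_k)/(x_k-y_j)^2$. Then*
$$
Q_{ij}=\frac{s_j}n\Big(2\big[g(j)-g(n-j)-g(i+j)\big]-\operatorname{sgn}(i-j)\big[1-2g(|i-j|)\big]\Big).\tag{3.4}
$$
*Moreover,*
$$
D_i:=(S\circ c)'(i)=\frac{y_i}{ns_i}+O(d_i^{-3}),\qquad S'(y_i)\ll \frac{n^2}{d_i^2}.\tag{3.5}
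$$

*Proof.* By (2.2),
$$
\frac{\sigma_ja_k}{(x_k-y_j)^2}=\frac{s_j}n\cdot\frac{\csc^2\alpha_{k-j}-\csc^2\alpha_{k+j}}{4n^2}=\frac{s_j}n\big(Z(k)-Z(k-1)\big),
$$
where $Z(k)=G(k-j)-G(k+j)$ and $G(r)=\operatorname{sgn}(r)(\frac12-g(|r|))$. Hence $Q_{ij}=\frac{s_j}n(Z(n)-2Z(i)+Z(0))$, which is (3.4).

Since $S'(y_i)=-Q_{ii}/\sigma_i$ and $c'(i)=-\pi s_i/n$, we get $D_i=2\pi[g(i)-g(n-i)-g(2i)]$. For $i\le n/2$, (2.6) and the identity $\cot x-\tan x=2\cot2x$ now give (3.5). ∎

## 4. The linear problem

Define
$$
B_{ij}=\big(1-2g(|i-j|)\big)K_{ij},\qquad (Bu)_i=\sum_{j\ne i}B_{ij}(u_i-u_j).
$$
Then $\frac45K_{ij}\le B_{ij}\le K_{ij}$. Since $\mu_iB_{ij}=\mu_jB_{ji}$,
$$
\langle Bu\rangle=0\quad\text{for every }u.\tag{4.1}
$$

**Lemma 5.** *There are a linear operator $J$, preserving symmetry, and an absolute constant $M_1$ such that $BJv=v-\langle v\rangle$ for every $v$, and*
$$
|v_i|\le d_i^{-2}\ \text{ for all }i\quad\Longrightarrow\quad|(Jv)_i|\le M_1L^{-1}d_i^{-3/2}\ \text{ for all }i .
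$$

*Proof.* We use Doeblin's minorization device from the theory of Markov chains. As $|y_i-y_j|\le2$ and $\tan h\le2/n$, we have $B_{ij}\ge\mu_j/5$ for $j\ne i$. Put $\widehat Bu=Bu+\frac15\langle u\rangle$, so that
$$
(\widehat Bu)_i=\tfrac15u_i+\sum_{j\ne i}\big(B_{ij}-\tfrac15\mu_j\big)(u_i-u_j).
$$
Looking at a minimal coordinate shows that $\widehat Bu\ge0$ implies $u\ge0$. In particular $\widehat B$ is invertible. Set $Jv=\widehat B^{-1}(v-\langle v\rangle)$. By (4.1), $\langle Jv\rangle=0$, so $BJv=v-\langle v\rangle$. Also $J$ commutes with the reflection $i\mapsto n-i$.

Let $\rho_i=d_i^{-3/2}$ and $i\le n/2$. The negative terms of $(B\rho)_i$ are those with $d_j<i$. Their total size is
$$
\ll\sum_{j<i}\frac{j\,(j^{-3/2}-i^{-3/2})}{i^2-j^2}\ll\rho_i .
$$
Each term with $2i\le j\le n/2$ is $\gg\rho_i/j$. So there are absolute constants $b,b'>0$ with
$$
(B\rho)_i\ge\big(2b\log(n/d_i)-b'\big)\rho_i .
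$$
If $b\log(n/d_i)<b'$, then $\rho_i\ll n^{-3/2}$. Hence, for a large absolute constant $b''$, the vector $w=\rho+b''n^{-3/2}$ satisfies
$$
(\widehat Bw)_i\ge b\,\rho_i\log(n/d_i)\quad\text{for all }i .
$$
Treating $d_i\le\sqrt n$ and $d_i>\sqrt n$ separately, we see that the right side is $\gg Ld_i^{-2}$. It is also $\gg n^{-3/2}\gg L^2n^{-2}$. By (2.1), the hypothesis on $v$ therefore gives $|v-\langle v\rangle|\ll L^{-1}\widehat Bw$. The maximum principle yields $|Jv|\ll L^{-1}w\ll L^{-1}\rho$. ∎

## 5. Perturbing the nodes

Fix $M>0$ and let
$$
U_M=\{u\in\mathbb R^{n-1}: u\text{ is symmetric and }|u_i|\le ML^{-1}d_i^{-3/2}\text{ for all }i\}.
$$
In this section $n\ge n_0(M)$, implied constants may depend on $M$, and all estimates are uniform for $u\in U_M$. Define
$$
V(x)=\sum_j\frac{\sigma_ju_j}{x-y_j},\qquad \omega_u=T-T'V .
$$
We have $T'(y_j)=0$ and $\sigma_jT''(y_j)=-T(y_j)$. So $\omega_u$ is a polynomial with the same degree and leading coefficient as $T$, and
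$$
\omega_u(y_i)=(-1)^i(1+u_i).
$$
For symmetric $u$ it has the parity of $T$. Write
$$
F(\tau)=\omega_u(c(\tau))=\cos\pi\tau+e(\tau),\qquad \varepsilon_k=L^{-1}\delta_k^{-5/4},
$$
and let $\Omega_i(a)$ be the square $|\operatorname{Re}\tau-i|\le a$, $|\operatorname{Im}\tau|\le a$.

**Lemma 6.** *On $\Omega_i(1)$ we have $e,e',e''\ll L^{-1}d_i^{-5/4}$. The polynomial $\omega_u$ has $n$ simple real zeros $\xi_k=c(\tau_k)$, where*
$$
\tau_k=k-\tfrac12-\frac{(-1)^k}\pi e(k-\tfrac12)+O(\varepsilon_k^2),\qquad F'(\tau_k)=(-1)^k\pi+e'(k-\tfrac12)+O(\varepsilon_k^2).\tag{5.1}
$$
*Moreover,*
$$
\xi_k=x_k+V(x_k)+O(L^{-2}n^{-2}).\tag{5.2}
$$

*Proof.* Let $i\le n/2$. The boundary of $\Omega_i(3/2)$ is at distance at least $\frac12$ from the integers. On it,
$$
T'(c(\tau))=\frac{n\sin\pi\tau}{\sin2h\tau}\ll\frac{n^2}i,\qquad |c(\tau)-y_j|\gg\frac{(i+j)(1+|i-j|)}{n^2}.
$$
Since $\sigma_ju_j\ll L^{-1}n^{-4}d_j^{1/2}$, (2.3) gives $e\ll L^{-1}i^{-3/2}\log2i\ll L^{-1}i^{-5/4}$ there. The function $e$ is entire, so Cauchy's estimates prove the first assertion.

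It follows that $F$ changes sign within $O(\varepsilon_k)$ of each $k-\frac12$. This accounts for all $n$ zeros of $\omega_u$, and Taylor's formula gives (5.1). Finally, $c'(k-\frac12)T'(x_k)=(-1)^k\pi$, so $\xi_k=x_k+V(x_k)+O(\delta_k\varepsilon_k^2n^{-2})$. This implies (5.2). ∎

Let $\lambda_u$ and $m_i(u)$ be the Lebesgue function and the interval maxima of the zeros of $\omega_u$. Let $A$ be the Jacobian matrix at $u=0$ of the map $u\mapsto(\lambda_u(y_i))_i$, which is smooth near $0\in\mathbb R^{n-1}$. Put
$$
N_{ij}=2\operatorname{sgn}(i-j)K_{ij}\big[g(j)-g(n-j)-g(i+j)\big],\qquad (Nu)_i=\sum_jN_{ij}u_j .
$$
Then $N_{n-i,n-j}=N_{ij}$ and $N_{ij}\ll K_{ij}/d_j$. By (2.4),
$$
(Nu)_i\ll L^{-1}d_i^{-2}.\tag{5.3}
$$

**Lemma 7.** *We have $(Au)_i=(Bu)_i+(Nu)_i+O(L^{-1}d_i^{-9/4})$.*

*Proof.* At $u=0$ we have $\partial\xi_k/\partial u_j=\sigma_j/(x_k-y_j)$. The leading coefficient of $\omega_u$ is fixed, and $\sum_r(x_r-y_j)^{-1}=0$ because $T'(y_j)=0$. Therefore
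$$
\frac{\partial}{\partial u_j}\log|\omega_u'(\xi_k)|=-\sum_{r\ne k}\frac{\sigma_j}{(x_k-y_j)(x_r-y_j)}=\frac{\sigma_j}{(x_k-y_j)^2}.
$$
For $j\ne i$ the value $\omega_u(y_i)$ does not depend on $u_j$, so
$$
A_{ij}=\sigma_j\sum_k\frac{a_k}{|y_i-x_k|}\left[\frac1{(y_i-x_k)(x_k-y_j)}-\frac1{(x_k-y_j)^2}\right].
$$
The bracket equals
$$
\frac1{y_i-y_j}\left[\frac1{y_i-x_k}-\frac{y_i-x_k}{(x_k-y_j)^2}\right].
$$
By (3.4), it follows that
$$
A_{ij}=-\frac{\sigma_jS'(y_i)+Q_{ij}}{y_i-y_j}=-B_{ij}+N_{ij}-\frac{\sigma_jS'(y_i)}{y_i-y_j}\qquad(j\ne i).\tag{5.4}
$$

We find the diagonal from affine invariance. The partial fraction expansion
$$
\frac{T(x)}{T'(x)}=\frac xn-\sum_j\frac{\sigma_j}{x-y_j}\tag{5.5}
$$
shows that for the constant vector $u\equiv\eta$ we have $\omega_u=(1+\eta)T-\eta xT'/n$. To first order in $\eta$ this is $(1+\eta)T((1-\eta/n)x)$, whose zeros have the Lebesgue function $\lambda_0((1-\eta/n)x)$. Hence
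$$
\sum_jA_{ij}=-\frac{y_iS'(y_i)}n .
$$
Comparing constant terms of the Laurent series of (5.5) at $y_i$, and using $s_i^2T'''(y_i)=3y_iT''(y_i)$, we also get
$$
\sum_{j\ne i}\frac{\sigma_j}{y_i-y_j}=\frac{y_i}n-\frac{3y_i}{2n^2}.
$$
Together with (5.4), these two relations give the exact identity
$$
(Au)_i=(Bu)_i+(Nu)_i-u_i\sum_jN_{ij}-S'(y_i)\Big(\sum_{j\ne i}\frac{\sigma_ju_j}{y_i-y_j}+\frac{3y_iu_i}{2n^2}\Big).
$$
We have $N_{ij}\ll K_{ij}/d_j$ and $\sigma_j/|y_i-y_j|\ll d_jK_{ij}/n^2$. By (3.5), and by (2.4) with $q=1$ and $q=\frac12$, the last two terms are $O(L^{-1}d_i^{-5/2}\log2d_i)$. ∎

**Proposition 8.** *Put $E_i=L^{-1}d_i^{-9/4}+L^{-2}d_i^{-2}$. Then*
$$
m_i(u)=S_i+(Bu)_i+(Nu)_i+\frac{y_i^2}{2\pi^2Ln^2s_i^2}+O(E_i).\tag{5.6}
$$

*Proof.* Fix $i\le n/2$ and put
$$
W_k(\tau)=\frac{\operatorname{sgn}(y_i-x_k)\,|c'(\tau_k)|}{|F'(\tau_k)|\,(c(\tau)-c(\tau_k))},\qquad W=\sum_kW_k,\qquad P=(-1)^iFW .
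$$
The function $P$ is entire, and $P(\tau)=\lambda_u(c(\tau))$ on $[\tau_i,\tau_{i+1}]$. A superscript $0$ refers to $u=0$. Thus $W_k^0(i)=a_k/|y_i-x_k|$, $W^0(i)=S_i$ and $(W^0)'(i)=D_i$. By (2.4),
$$
\sum_k\varepsilon_kW_k^0(i)\ll L^{-1}i^{-5/4}\log2i,\qquad \sum_k\varepsilon_k^2W_k^0(i)\ll L^{-2}i^{-2}.\tag{5.7}
$$

Let $\tau=i$ or $\tau\in\partial\Omega_i(1)$. For real $t$ with $|t-k+\frac12|\le\frac14$, we have $|t\pm\tau|\ge\frac14$. By (2.2), the logarithmic derivatives in $t$ of $c'(t)$ and of $c(\tau)-c(t)$ are then bounded, and so are their derivatives. With (5.1) this gives
$$
W_k(\tau)=W_k^0(\tau)\big(1+\theta_k(\tau)+O(\varepsilon_k^2)\big),\qquad \theta_k(\tau)\ll\varepsilon_k,\tag{5.8}
$$
where $\theta_k$ is the first-order Taylor term in $u$.

*Step 1: the value at $i$.* We have $P(i)=(1+u_i)W(i)$. By (5.7), (5.8) and Lemma 7,
$$
P(i)=S_i+(Au)_i+O(L^{-2}i^{-2})=S_i+(Bu)_i+(Nu)_i+O(E_i).\tag{5.9}
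$$

*Step 2: the slope at $i$.* We have $W_k'(i)=-W_k(i)c'(i)/(y_i-\xi_k)$. Also $y_i-\xi_k=(y_i-x_k)(1+O(\varepsilon_k))$ and $c'(i)\ll|y_i-x_k|$. Hence $W_k'(i)=(W_k^0)'(i)+O(\varepsilon_kW_k^0(i))$, and (5.7) gives $W'(i)=D_i+O(i^{-5/4})$. Since $W(i)\ll L$, Lemma 6 and (3.5) give
$$
P'(i)=(-1)^ie'(i)W(i)+(1+u_i)W'(i)=\frac{y_i}{ns_i}+O(i^{-5/4}).\tag{5.10}
$$

*Step 3: the shape of $P$.* On $\partial\Omega_i(1)$, (2.2) gives $|c(\tau)-x_k|\asymp|y_i-x_k|$ and $c(\tau)-y_i\ll i/n^2$. Therefore $W_k^0(\tau)\ll W_k^0(i)$, and
$$
W_k^0(\tau)-W_k^0(i)\ll\frac{i\,\delta_k}{(i^2-(k-\frac12)^2)^2}\ll\frac1{(i-k+\frac12)^2}.
$$
By (5.7), (5.8) and (3.1), $W=L+O(1)$ on this boundary. Hence
$$
P(\tau)=L\cos\pi(\tau-i)+O(1)
$$
on the boundary, and so on the whole square. By Cauchy's estimates this relation may be differentiated twice on $[i-\frac34,i+\frac34]$.

*Step 4: the maximum.* Let $z$ maximize $P$ on $[\tau_i,\tau_{i+1}]$. Since $P(z)\ge P(i)$, Step 3 gives $(z-i)^2\ll1/L$. So $z$ is an interior point, $P'(z)=0$, and $P''=-\pi^2L+O(1)$ between $i$ and $z$. Taylor's formula for $P$ and $P'$ at $z$, followed by (5.10), gives
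$$
m_i(u)-P(i)=\frac{P'(i)^2}{2\pi^2L}\big(1+O(L^{-1})\big)=\frac{y_i^2}{2\pi^2Ln^2s_i^2}+O(E_i).
$$
Adding (5.9) completes the proof. ∎

## 6. Proofs of the theorems

### Locating the optimal system

For $u\in U_M$ define the symmetric vector $v(u)$ by
$$
m_i(u)=L+\chi+(Bu)_i+v_i(u).
$$
By (3.1), (5.3) and (5.6),
$$
v_i(u)=f_{d_i}+O(n^{-2})+O_M(L^{-1}d_i^{-2}),\tag{6.1}
$$
where the first implied constant is absolute. So there is an absolute constant $M_2$ such that $|v_i(u)|\le M_2d_i^{-2}$ for all $u\in U_M$, once $n$ is large in terms of $M$.

Now fix $M=M_1M_2$. The zeros of $\omega_u$ depend continuously on $u$, and hence so does $v(u)$. By Lemma 5, the continuous map $u\mapsto-Jv(u)$ sends the compact convex set $U_M$ into itself. By Brouwer's theorem it has a fixed point, which we denote by $u$ from now on.

Then $Bu+v(u)=\langle v(u)\rangle$, so all the $m_i(u)$ are equal. The zeros $\xi_k$ of $\omega_u$ are symmetric about $0$. Theorem A and affine invariance give
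$$
m_i(u)=\Lambda_n^*\quad\text{for all }i,\qquad x_k^*=\xi_k/\xi_1 .\tag{6.2}
$$

Next we determine $u$ to leading order. We have $\sum_jK_{ij}\,g(|i-j|)\ll\sum_{j\neq i}|i-j|^{-2}\ll1$, so (2.5) gives $\sum_jB_{ij}=L+O(\log2d_i)$. With (2.4) this yields
$$
(Bu)_i=Lu_i+O(L^{-1}d_i^{-5/4}).
$$
On the other hand, $Bu=\langle v(u)\rangle-v(u)$, and $\langle v(u)\rangle\ll Ln^{-2}$ by (2.1). By (6.1),
$$
Lu_i=-f_{d_i}+O(L^{-1}d_i^{-5/4}).\tag{6.3}
$$

### Proof of Theorem 1

Average (5.6) against $\mu$. The term $Bu$ disappears by (4.1), and $\langle E\rangle\ll L^{-1}n^{-2}$ by (2.1). So (6.2) gives
$$
\Lambda_n^*=\langle S\rangle+\langle Nu\rangle+\frac{\langle y^2/s^2\rangle}{2\pi^2Ln^2}+O(L^{-1}n^{-2}).\tag{6.4}
$$
Since $\langle y^2/s^2\rangle=\tan h\sum_i(s_i^{-1}-s_i)=\log n+O(1)$, we have
$$
\frac{\langle y^2/s^2\rangle}{2\pi^2Ln^2}=\frac1{4\pi n^2}+O(L^{-1}n^{-2}).\tag{6.5}
$$

From $\mu_iK_{ij}=\mu_jK_{ji}$ we get
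$$
\langle Nu\rangle=2\sum_j\mu_ju_j\sum_i\operatorname{sgn}(i-j)K_{ji}\big[g(j)-g(n-j)-g(i+j)\big].
$$
Consider the inner sum for $j\le n/2$.

- By (2.5), the term $g(j)$ contributes $Lg(j)+O(j^{-1}\log2j)$.
- The term $g(n-j)$ contributes $O(L/n)=O(j^{-1}\log2j)$.
- Since $g(i+j)\ll1/d_i$, the last term contributes $O(j^{-1}\log2j)$ by (2.4).

By symmetry, (6.3) and (2.1),
$$
\langle Nu\rangle=-2\sum_j\mu_jf_{d_j}\,g(d_j)+O(L^{-1}n^{-2}).
$$
For $j\le n/2$ we have $\mu_j=\frac{\pi^2j}{2n^2}(1+O(j^2/n^2))$, so (2.6) gives
$$
\mu_jg(j)=\frac{j\,\psi'(j+\frac12)}{2n^2}+O(jn^{-3}).
$$
The two halves of the sum contribute equally, and $f_j\ll j^{-2}$. Hence
$$
\langle Nu\rangle=-\frac2{n^2}\sum_{j=1}^\infty jf_j\,\psi'(j+\tfrac12)+O(L^{-1}n^{-2}).\tag{6.6}
$$
Substituting (3.2), (6.5) and (6.6) into (6.4) proves Theorem 1. ∎

### Proof of Theorem 2

Let $t=k-\frac12\le n/2$, and insert (6.3) into $V(x_k)=\sum_j\sigma_ju_j/(x_k-y_j)$. By (2.3), the error term of (6.3) contributes
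$$
\ll\frac1{L^2n^2}\sum_j\frac{d_j^{3/4}}{|j^2-t^2|}\ll\frac1{L^2n^2}.
$$
For $j\le n/2$, (2.2) gives
$$
\frac{\sigma_j}{x_k-y_j}=\frac{2j^2}{n^2(j^2-t^2)}\Big(1+O\Big(\frac{(j+t)^2}{n^2}\Big)\Big).
$$
For $j>n/2$ we have $\sigma_jf_{d_j}/|x_k-y_j|\ll n^{-2}|j^2-t^2|^{-1}$. Moreover, the sum of $|j^2-t^2|^{-1}$ over all integers $j>n/2$ is $O(L/n)$. Since $j^2f_j\ll1$, it follows that
$$
\sum_{j=1}^{n-1}\frac{\sigma_jf_{d_j}}{x_k-y_j}=\frac2{n^2}\sum_{j=1}^\infty\frac{j^2f_j}{j^2-t^2}+O(Ln^{-3}).
$$
By (5.2),
$$
\xi_k=x_k-\frac{\kappa_k}{n^2\log n}+O(L^{-2}n^{-2}).
$$
Here $\kappa_k\ll\sum_{j\ge1}|j^2-t^2|^{-1}\ll k^{-1}\log2k$. Dividing by $\xi_1$, and using (6.2) and $x_1=1+O(n^{-2})$, we obtain the stated expansion.

The expansion gives $\max_k|x_k^*-x_k/x_1|\ll1/(n^2\log n)$. Since $\kappa_1>0$ and $\kappa_k\to0$, the choice $k=\lfloor n/4\rfloor$ gives the matching lower bound. ∎

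## References

1. S. Bernstein, Sur la limitation des valeurs d'un polynôme $P(x)$ de degré $n$ sur tout un segment par ses valeurs en $(n+1)$ points du segment, *Izv. Akad. Nauk SSSR* 7 (1931), 1025–1050.
2. C. de Boor and A. Pinkus, Proof of the conjectures of Bernstein and Erdős concerning the optimal nodes for polynomial interpolation, *J. Approx. Theory* 24 (1978), 289–303.
3. L. Brutman, On the Lebesgue function for polynomial interpolation, *SIAM J. Numer. Anal.* 15 (1978), 694–704.
4. L. Brutman, Lebesgue functions for polynomial interpolation: a survey, *Ann. Numer. Math.* 4 (1997), 111–127.
5. P. Erdős, Problems and results on the theory of interpolation II, *Acta Math. Acad. Sci. Hungar.* 12 (1961), 235–244.
6. R. Günttner, Evaluation of Lebesgue constants, *SIAM J. Numer. Anal.* 17 (1980), 512–520.
7. T. A. Kilgore, A characterization of the Lagrange interpolating projection with minimal Tchebycheff norm, *J. Approx. Theory* 24 (1978), 273–288.
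8. B. Nagy, P. Szokol and Sz. Gy. Révész, Conjectures of Bernstein and Erdős for weighted Lagrange interpolation with Hermite weight, arXiv:2611.00809 (2026).
9. Sz. Gy. Révész and P. Szokol, Conjectures of Bernstein and Erdős for weighted Lagrange interpolation on the halfline with exponential weights, arXiv:2606.31677 (2026).
10. Y. G. Shi, A minimax problem admitting the equioscillation characterization of Bernstein and Erdős, *J. Approx. Theory* 92 (1998), 463–471.
11. P. N. Shivakumar and R. Wong, Asymptotic expansion of the Lebesgue constants associated with polynomial interpolation, *Math. Comp.* 39 (1982), 195–200.
12. T. Tao, Local Bernstein theory, and lower bounds for Lebesgue constants, arXiv:2603.21453 (2026).
13. P. Vértesi, Optimal Lebesgue constant for Lagrange interpolation, *SIAM J. Numer. Anal.* 27 (1990), 1322–1331.
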